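\documentclass[conference,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}

\begin{document}
\title{Broadcasting with Feedback and a Common Link\\ Is as Good as Receiver Cooperation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study output feedback over a $K$-user discrete memoryless broadcast channel that is used alongside a noiseless link heard by all decoders. No code can exceed the capacity of the point-to-point channel in which the decoders pool their observations. Dueck (1980) constructed a special channel for which feedback attains this cooperative bound. We prove that \emph{every} channel attains it, for any number of users and any joint noise law, once the rate of the link exceeds a finite threshold that depends only on $K$ and the alphabet sizes. Variable-length codes approach the bound with zero dispersion, even at zero error probability. At high signal-to-noise ratio no link is needed: for additive-noise and single-antenna fading broadcast channels, the gap between the feedback sum capacity and the cooperative capacity vanishes. The codes are built from a secure-computation protocol.
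\end{abstract}

\section{Introduction}
An encoder is connected to $K$ decoders by a memoryless broadcast channel $W$ and observes their outputs through noiseless feedback. If the decoders could cooperate, the total rate would be limited only by
\begin{equation}
C=\max_P I(X;Y_1,\dots,Y_K). \label{eq:C}
\end{equation}
Variable-length codes with average blocklength $l$ and error probability $\epsilon\in(0,1)$ would then carry
\begin{equation}
\frac{Cl}{1-\epsilon}-\mathcal O(\log l) \label{eq:ppv}
\end{equation}
bits \cite{PPV} (see \cite{Yavas} for the exact logarithmic term). There is no term of order $\sqrt l$ in \eqref{eq:ppv}; that is, the dispersion is zero.

Separating the decoders can affect both terms. Trillingsgaard, Yang, Durisi, and Popovski \cite{TYDP,TYDPsf} showed that a square-root penalty can return when a common message is broadcast with stop feedback. They later removed it for a class of two-user channels by using full feedback \cite{TYDPff}. For a common message alone, feedback leaves the capacity unchanged.

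With private messages, feedback can increase capacity \cite{Dueck,OL}, and even the first-order term is unknown in general. General inner bounds are given in \cite{Kramer,SW,VP}. The exact results known to us rely on special structure: physical degradedness \cite{ElGamal}, modulo-additive noise as in Dueck's example and its extensions \cite{Dueck,SW}, or packet erasures \cite{Wang,GGT}. For Gaussian noise, linear codes approach the cooperative capacity at high signal-to-noise ratio (SNR) when there are two users \cite{GLSW}, or when the noises are independent and identically distributed \cite{AMF}.

This paper asks whether feedback can replace decoder cooperation when the channel has no such structure.

\subsubsection*{Contribution}
We show that it can, provided that the encoder can also broadcast enough common bits. As in Dueck's example, let $W$ be accompanied by a noiseless common link of $b$ bits per channel use, but let $W$ be arbitrary. We prove the following.
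\begin{itemize}
\item For all $b$ above an explicit finite threshold, the feedback sum capacity is exactly $b+C$ (Theorem~\ref{thm:main}a).
\item Above a slightly larger threshold, variable-length codes carry $(b+C)l/(1-\epsilon)-\mathcal O(\log^2 l)$ bits, for every $\epsilon\in[0,1)$ (Theorem~\ref{thm:main}b).
\item Without any link, feedback attains the cooperative capacity up to $o(1)$ at high SNR, for any $K$ and for essentially arbitrary additive noise and fading (Theorem~\ref{thm:snr}).
\end{itemize}
Thus, none of the link rate is lost in bringing about the cooperation. Some threshold on $b$ is necessary (Remark~\ref{rem:bsc}). We do not determine the capacity region below the threshold.

The idea is easiest to see for two independent binary symmetric channels (BSCs) with the same crossover probability. The encoder sends the modulo-two sum $X^n=J_1+J_2$ of the messages. After seeing both outputs, it uses the link to designate one decoder for each position $t$ and to tell it whether to flip its bit, so that this decoder holds $X_t$. Many designations are valid, and describing one of them takes only $H(X|Y_1,Y_2)$ bits per position. One more bit per position completes the transmission: the link carries $J_{2,t}$ if decoder~1 holds $X_t$, and $J_{1,t}$ otherwise. Two message bits are delivered for $1+H(X|Y_1,Y_2)$ link bits, a net gain of $I(X;Y_1,Y_2)$.

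For a general channel, the decoders instead obtain additive shares of a random variable that determines $X_t$ and says nothing else about the outputs.

\subsubsection*{Proof techniques}
The shares come from a private simultaneous messages protocol \cite{FKN,IK}, written in the additive form studied in \cite{HIKR}, here with shared randomness. Nothing is kept secret in our codes. The privacy of the protocol serves only as a Markov condition. Following a block by an update computed from feedback is the architecture of \cite{Dueck,SW,VP}; what is new is the choice of update. We also use linear hashing of sums \cite{KM}, the description of a sample by its index in a shared random list \cite{HJMR}, and blocks of decreasing length \cite{OW}.

\subsubsection*{Notation}
Logarithms are to base two. Binary vectors are added over the field $\F$. The index $k$ ranges over $\{1,\dots,K\}$ unless other limits are shown. The symbol $\cc$ stands for a finite constant, possibly different at each occurrence, that does not depend on blocklengths or message sizes.

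\section{System Model}
The channel $W(y|x)$ has a finite input alphabet $\mathcal X$ and an output $y=(y_1,\dots,y_K)$ in a finite set $\mathcal Y=\mathcal Y_1\times\dots\times\mathcal Y_K$. The outputs need not be conditionally independent. At time $t$, the encoder chooses $X_t\in\mathcal X$ and a link symbol $L_t\in\F^b$, where $b\ge1$. Decoder $k$ observes $(L_t,Y_{k,t})$.

The messages $J_0,\dots,J_K$ are independent uniform strings of $m_0,\dots,m_K$ bits. Decoder $k$ wants the common message $J_0$ and the private message $J_k$. We write $\mathbf m=(m_0,\dots,m_K)$ and $m=\sum_{k=0}^K m_k$.

\begin{definition}\label{def:code}
An $(l,\mathbf m,\epsilon)$ code consists of:
\begin{enumerate}
\item Common randomness $U$, independent of the messages and available to all terminals.
\item Encoders that map $(U,J_0,\dots,J_K,Y^{t-1})$ to $(X_t,L_t)$.
\item Stopping times $\tau_k$ of the filtrations $\sigma(U,L^t,Y_k^t)$ with $\E[\max_k\tau_k]\le l$.
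\item Decoders that map $(U,L^{\tau_k},Y_k^{\tau_k})$ to an estimate of $(J_0,J_k)$ that is wrong with probability at most $\epsilon$.
\end{enumerate}
\end{definition}

Let $l^*(\mathbf m,\epsilon)$ be the infimum of the values of $l$ for which such a code exists. A code has \emph{fixed length} if $\tau_k=l$ for all $k$. The \emph{capacity region} is the closure of the set of rate tuples $(R_0,\dots,R_K)$, $R_k=\lim m_k/l$, attained by fixed-length codes with $l\to\infty$ and $\epsilon\to0$. The \emph{sum capacity} is the largest value of $R_1+\dots+R_K$ in this region.

\begin{remark}
The link runs from the encoder to the decoders. The pair formed by $W$ and the link is therefore an ordinary broadcast channel, and the decoders have no connection to one another.
\end{remark}

\section{Main Results}
\subsection{Achievability bound}
Fix an input distribution $P$, and let $Q=PW$ be the induced distribution on $\mathcal Y$. Our codes are built from the following single-letter object.

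\begin{definition}\label{def:enc}
An \emph{additive encoding} of $(P,W)$ consists of a finite-valued random key $\Omega$ and maps $g_k(\omega,y_k)$ into a space $\F^a$, with the following property. For $Y\sim Q$ independent of $\Omega$, the sum
\begin{equation}
\Delta=\sum_k g_k(\Omega,Y_k)
\end{equation}
satisfies
\begin{equation}
\Pr[Y=y\,|\,\Delta=v]=W(y|\chi(v)) \label{eq:markov}
\end{equation}
for some map $\chi$ from the support of $\Delta$ to $\mathcal X$ with $\chi(\Delta)\sim P$. The \emph{size} of the encoding is $\kappa=H(\Delta)$.
\end{definition}

By \eqref{eq:markov}, $I(\Delta;Y)=I(P,W)$, and hence
\begin{equation}
H(\Delta|Y)=\kappa-I(P,W). \label{eq:equiv}
\end{equation}

\begin{lemma}\label{lem:exist}
Let $s=\lceil\log|\mathcal X|\rceil$ and $w=\sum_k\lceil\log|\mathcal Y_k|\rceil$. Every pair $(P,W)$ has an additive encoding of size $\kappa\le w+s2^w$.
\end{lemma}
\begin{IEEEproof}
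See Appendix~\ref{app:exist}.
\end{IEEEproof}

The next theorem shows that $n$ uses of $W$ replace about $nI(P,W)$ link bits, whatever the size of the encoding.

\begin{theorem}\label{thm:block}
Fix an additive encoding of $(P,W)$ of size $\kappa$. For every $n\ge1$, there are an integer $r_n\in[0,n\kappa]$ and a scheme with common randomness such that the following holds for all $J_1,\dots,J_K\in\F^{r_n}$.
\begin{enumerate}
\item The encoder uses $W$ $n$ times. The input depends only on the messages and the common randomness, and its type is within $\cc/n$ of $P$.
\item After observing $Y^n$, the encoder selects a string from a fixed prefix-free set. Its length $\Lambda$ satisfies
\begin{align}
\Lambda&\le Kr_n+1, \label{eq:worst}\\
\E[\Lambda]&\le Kr_n-nI(P,W)+\cc\log(n+1). \label{eq:mean}
\end{align}
\item Decoder $k$ recovers $J_k$ without error from the string, $Y_k^n$, and the common randomness.
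\end{enumerate}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:block}.
\end{IEEEproof}

\subsection{Converse bound}
The converse is the cooperative bound, proved as in \cite[Th.~4]{PPV}.

\begin{theorem}\label{thm:conv}
Every $(l,\mathbf m,\epsilon)$ code satisfies
\begin{equation}
(1-\epsilon)m\le(b+C)l+K+1. \label{eq:conv}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Let $\tau=\max_k\tau_k$ and $J=(J_0,\dots,J_K)$. Let $O_t=(L_t,Y_t)$ for $t\le\tau$, and let $O_t$ be a blank symbol for $t>\tau$. The event $\{\tau\ge t\}$ is determined by $(U,O^{t-1})$, so
\begin{equation}
I(J;O_t|U,O^{t-1})\le(b+C)\Pr[\tau\ge t].
\end{equation}
Summing over $t$ and using the independence of the messages, we obtain $\sum_{k=0}^K I(J_k;O^\infty|U)\le(b+C)l$. By Fano's inequality, the $k$th term is at least $(1-\epsilon)m_k-1$.
\end{IEEEproof}

\subsection{Capacity and asymptotic expansion}
Our main result states that the cooperative bound is tight.

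\begin{theorem}\label{thm:main}
Let $W$ be any discrete memoryless broadcast channel. Let $\kappa$ be the size of an additive encoding of $(P^*,W)$, where $P^*$ attains \eqref{eq:C}.

a) A tuple with $R_0\ge0$ and $R_1,\dots,R_K\ge\kappa$ lies in the capacity region if and only if
\begin{equation}
R_0+R_1+\dots+R_K\le b+C. \label{eq:face}
\end{equation}
In particular, the sum capacity is $b+C$ whenever $b\ge K\kappa-C$.

b) Let $b>K\kappa$, and fix $\beta\in(\kappa/b,1/K)$. For all $\epsilon\in[0,1)$ and all $\mathbf m$ with $m\ge2$ and $m_1,\dots,m_K\ge\beta m$,
\begin{equation}
-\frac{K+1}{b+C}\le l^*(\mathbf m,\epsilon)-\frac{(1-\epsilon)m}{b+C}\le\cc\log^2m. \label{eq:exp}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Both converse statements follow from Theorem~\ref{thm:conv}. Achievability is proved in Section~\ref{sec:asymp}.
\end{IEEEproof}

Solving \eqref{eq:exp} for $m$ shows that the largest total number of message bits is $(b+C)l/(1-\epsilon)-\mathcal O(\log^2l)$. The dispersion is zero.

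\begin{remark}
In Dueck's example \cite{Dueck}, $b=1$, the input is a pair of bits, and $Y_k=X_k+Z$ for a uniform bit $Z$. The sum $\Delta=Y_1+Y_2$, with $\chi(v)=(v,0)$, is an additive encoding with $\kappa=C=1$. Theorem~\ref{thm:main} then gives Dueck's rate pair $(1,1)$.
\end{remark}

\begin{remark}\label{rem:bsc}
The bound in Lemma~\ref{lem:exist} is large, but particular channels admit much smaller encodings. Take two independent BSCs with crossover probability $p\in(0,1/2)$. Let $B$ be uniform on $\{1,2\}$, and let $F$ be an independent Bernoulli variable with parameter $p^2/(p^2+(1-p)^2)$. Put
\begin{equation}
g_k=\ind{B=k}(y_k+F).
\end{equation}
Given $Y=y$, the sum $\Delta=y_B+F$ has the posterior law of a uniform input. Thus \eqref{eq:markov} holds with $\chi(v)=v$, and $\kappa=1$. For every $b\ge2$, the sum capacity is therefore
\begin{equation}
b+1+h_2(2p(1-p))-2h_2(p),
\end{equation}
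where $h_2$ is the binary entropy function. Without feedback it is $b+1-h_2(p)$.

For this channel, $R_1+R_2=b+C$ is possible only if $R_1,R_2\ge C$ (Appendix~\ref{app:nec}), which requires $b\ge C$. Hence neither the link nor a lower bound on the private rates can be dropped from Theorem~\ref{thm:main}.
\end{remark}

\subsection{Channels without a common link}
At high SNR, superposition coding creates a common link at negligible cost. Let the input be $X\in\mathbb R^d$, and let decoder $k$ observe only
\begin{equation}
Y_k=(X+N_k,S_k). \label{eq:add}
\end{equation}
The noises $N_k$ and the side-information vectors $S_k$ have an arbitrary joint law across users. They are drawn afresh at each time, independently of the input. Put $T=(N_k-N_1,S_k)_{k=1}^K$. Let $C_{\rm fb}(\rho)$ be the feedback sum capacity for fixed-length codes with $\sum_{t=1}^l\E\|X_t\|^2\le l\rho$. Let $C_{\rm co}(\rho)$ be the supremum of $I(X;Y_1,\dots,Y_K)$ subject to $\E\|X\|^2\le\rho$.

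\begin{theorem}\label{thm:snr}
Assume that $\E\log(1+\|N_k\|)<\infty$ for all $k$ and that the differential entropy $h(N_1|T)$ is finite. As $\rho\to\infty$, both $C_{\rm fb}(\rho)$ and $C_{\rm co}(\rho)$ equal
\begin{equation}
\frac d2\log\frac{2\pi e\rho}{d}-h(N_1|T)+o(1). \label{eq:snr}
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:snr}.
\end{IEEEproof}

\begin{remark}
Suppose that decoder $k$ observes $(G_kX+Z_k,G_k)$, where $X$ is complex and all $G_k$ and $Z_k$ are independent standard complex Gaussian variables. This Rayleigh fading channel has the form \eqref{eq:add} with $d=2$, $N_k=Z_k/G_k$, and $S_k=G_k$. Therefore,
\begin{equation}
C_{\rm fb}(\rho)=\log\rho+\E\log\sum_k|G_k|^2+o(1).
\end{equation}
The gain over the sum capacity without feedback tends to $\sum_{j=1}^{K-1}j^{-1}\log e$. An encoder that knows the current fading coefficients but has no output feedback obtains only $\max_k|G_k|^2$ in place of the sum \cite{LG}.
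\end{remark}

\section{Proof of Theorem~\ref{thm:block}}\label{sec:block}
Write $I=I(P,W)$ and
\begin{equation}
\Pi(v|y)=\Pr\Big[\sum_kg_k(\Omega,y_k)=v\Big].
\end{equation}
Choose an $n$-type $P_n$ on the support of $\Delta$ with $|P_n(v)-P_\Delta(v)|\le1/n$ for all $v$. Let $\mathcal T\subseteq\F^{an}$ be its type class. The standard estimate for type classes gives $\log|\mathcal T|\ge n\kappa-\cc\log(n+1)$. Set
\begin{equation}
r=r_n=\max\big\{0,\lfloor\min\{n\kappa,\log(|\mathcal T|/n)\}\rfloor\big\},
\end{equation}
so that
\begin{equation}
n\kappa-\cc\log(n+1)\le r\le n\kappa. \label{eq:r}
\end{equation}
If $r=0$, the encoder sends the image under $\chi$ of a fixed element of $\mathcal T$ and selects the empty string. Then \eqref{eq:mean} follows from \eqref{eq:r} and $I\le\kappa$. Assume now that $r\ge1$.

The common randomness has three independent parts: a uniform matrix $A\in\F^{r\times an}$, a uniform vector $a_0\in\F^r$, and an array $\{\Omega_t(i):1\le t\le n,\ i\ge1\}$ of independent copies of the key.

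\subsubsection*{Transmission}
The encoder looks for the lexicographically first $v^n\in\mathcal T$ such that
\begin{equation}
Av^n+a_0=J_1+\dots+J_K. \label{eq:hash}
\end{equation}
As $v^n$ varies, the events \eqref{eq:hash} are pairwise independent, and each has probability $2^{-r}$. By Chebyshev's inequality, the search fails with probability at most $2^r/|\mathcal T|\le1/n$. If it fails, let $v^n$ be a fixed element of $\mathcal T$. In either case the encoder sends $X_t=\chi(v_t)$. This proves the first claim.

\subsubsection*{Choice of keys}
After observing $Y^n$, the encoder finds the smallest $\nu\ge1$ such that
\begin{equation}
\sum_kg_k(\Omega_t(\nu),Y_{k,t})=v_t,\qquad t=1,\dots,n. \label{eq:match}
\end{equation}
Condition \eqref{eq:markov} can be written as
\begin{equation}
Q(y)\Pi(v|y)=P_\Delta(v)W(y|\chi(v)). \label{eq:bayes}
\end{equation}
Hence $\Pi(v_t|Y_t)>0$ almost surely. Given $(v^n,Y^n)$, the index $\nu$ is geometric with mean $1/\prod_t\Pi(v_t|Y_t)$. Let
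\begin{equation}
\phi(v)=-\sum_yW(y|\chi(v))\log\Pi(v|y),
\end{equation}
which is finite on the support of $\Delta$. By \eqref{eq:bayes} and \eqref{eq:equiv}, $\E[\phi(\Delta)]=H(\Delta|Y)=\kappa-I$. Jensen's inequality now gives, for every $v^n\in\mathcal T$,
\begin{equation}
\E[\log\nu\,|\,v^n]\le n\sum_vP_n(v)\phi(v)\le n(\kappa-I)+\cc. \label{eq:nu}
\end{equation}
We describe $\nu$ by Elias's prefix-free code \cite{Elias}, whose length $\ell(\nu)$ is at most $\log\nu+2\log(1+\log\nu)+1$. By \eqref{eq:nu} and a second use of Jensen's inequality,
\begin{equation}
\E[\ell(\nu)]\le n(\kappa-I)+\cc\log(n+1). \label{eq:ell}
\end{equation}

\subsubsection*{The string}
Once it knows $\nu$, decoder $k$ can compute its share
\begin{equation}
D_k=A\big(g_k(\Omega_t(\nu),Y_{k,t})\big)_{t=1}^n+a_0\ind{k=1}.
\end{equation}
The encoder can compute all shares. If the search in \eqref{eq:hash} succeeded, then \eqref{eq:match} and linearity give
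\begin{equation}
D_1+\dots+D_K=J_1+\dots+J_K. \label{eq:shares}
\end{equation}

If the search succeeded and $\ell(\nu)\le r$, the string consists of the bit $0$, the description of $\nu$, and the $K-1$ vectors $J_k+D_k$ with $k<K$. Each decoder $k<K$ recovers $J_k$ by adding its own share. By \eqref{eq:shares}, decoder $K$ recovers
\begin{equation}
J_K=D_K+\sum_{k<K}(J_k+D_k).
\end{equation}
Otherwise, the string consists of the bit $1$ followed by $J_1,\dots,J_K$.

These strings form a prefix-free set, decoding is error-free, and \eqref{eq:worst} holds. Finally,
\begin{equation}
\E[\Lambda]\le1+(K-1)r+\E[\ell(\nu)]+r/n.
\end{equation}
Combining this with \eqref{eq:r} and \eqref{eq:ell} yields \eqref{eq:mean}. \hfill\IEEEQED

\section{Asymptotic Analysis: Discrete Channels}\label{sec:asymp}
We call one run of the scheme in Theorem~\ref{thm:block} a \emph{block}. Different blocks use different message bits and independent common randomness.

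\subsection{Proof of Theorem~\ref{thm:main}a}\label{sec:first}
For later use, we allow any $P$ with an encoding of size $\kappa$, and any real link rate $b>0$. Write $I=I(P,W)$. Suppose that $R_1,\dots,R_K\ge\kappa$ and $\sum_{k=0}^KR_k\le b+I$. Fix $\eta\in(0,1)$.

Divide time into frames of $Nn$ channel uses. Each frame contains $\lfloor(1-\eta)N\rfloor$ blocks that carry data. The remaining blocks carry dummy messages, and their strings are discarded.

To each data block we assign $\lceil nR_k\rceil$ new bits of $J_k$, for $k=0,\dots,K$. For $k\ge1$, the block takes $r_n\le nR_k$ of these bits. The other assigned bits and the string of the block are sent over the link during the next frame. By \eqref{eq:mean}, the expected number of link bits per data block is at most
\begin{equation}
\sum_{k=0}^K\lceil nR_k\rceil-nI+\cc\log(n+1)\le nb+\cc\log(n+1).
\end{equation}
Choose $n$ so large that the right-hand side is less than $nb/(1-\eta)$. The loads of different blocks are independent and bounded. By the law of large numbers, the load of a frame fits into $\lfloor Nnb\rfloor$ bits with probability tending to one as $N\to\infty$. We pad it to that length, and we count an overflow as an error.

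Using $f$ frames, and one more to carry the last load, we achieve the rates $(1-\eta)R_kf/(f+1)$. Let $f\to\infty$ and $\eta\to0$. The choice $P=P^*$ proves \eqref{eq:face}. If $b\ge K\kappa-C$, the tuple with $R_0=0$ and $R_k=(b+C)/K$ is admissible, which gives the sum capacity. \hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:main}b}
To avoid a square-root loss, we adapt the block lengths to the remaining load, so that $W$ and the link both stay busy until the end. Take $P=P^*$. We first construct a code with $\epsilon=0$.

The encoder keeps $K$ pools of unsent private bits, which initially hold $J_1,\dots,J_K$. It also keeps a first-in first-out queue for the link, which initially holds $J_0$. Transmission proceeds in rounds. Let $\Phi_j$ be the total number of bits in the pools and the queue at the start of round $j$, so that $\Phi_1=m$. We maintain the invariant
\begin{equation}
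\text{every pool holds at least }\beta\Phi_j\text{ bits.} \label{eq:inv}
\end{equation}
It holds for $j=1$ by assumption.

Let $\alpha=(1-K\beta)/(2b)$, and let $\Phi_*$ be a sufficiently large constant. While $\Phi_j\ge\Phi_*$, the encoder sets $n_j=\lfloor\alpha\Phi_j\rfloor$ and performs three steps.
\begin{enumerate}
\item It moves bits from the pools to the queue, in a fixed order, until each pool holds exactly $\lceil\beta\Phi_j\rceil$ bits.
\item It takes $r_{n_j}$ bits from each pool and runs a block of length $n_j$. Meanwhile, the link carries $bn_j$ bits from the queue.
\item It appends the string of the block, of length $\Lambda_j$, to the queue.
\end{enumerate}
Once $\Phi_j<\Phi_*$, it moves all remaining bits to the queue and empties the queue over the link.

\subsubsection*{Feasibility}
After step 1, the queue holds at least $(1-K\beta)\Phi_j-K$ bits. This is at least $bn_j$ if $\Phi_*$ is large. Since $\kappa<\beta b$, we also have $r_{n_j}\le n_j\kappa\le\beta\Phi_j$. Hence step 2 can be carried out. By \eqref{eq:worst},
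\begin{equation}
\Phi_{j+1}=\Phi_j-bn_j-Kr_{n_j}+\Lambda_j\le\Phi_j-bn_j+1. \label{eq:drop}
\end{equation}
Each pool retains at least $\beta\Phi_j-n_j\kappa$ bits. For large $\Phi_*$ we have $n_j(\beta b-\kappa)\ge\beta$, so this number is at least $\beta\Phi_{j+1}$. Thus \eqref{eq:inv} is preserved.

For large $\Phi_*$, \eqref{eq:drop} also gives $\Phi_{j+1}\le(1-b\alpha/2)\Phi_j$. There are therefore at most $\cc\log m$ rounds.

\subsubsection*{Decoding}
The link carries $J_0$, then the moved bits and the string of each round in turn, and finally the remaining bits. The string lengths $\Lambda_1,\dots,\Lambda_{j-1}$ determine $\Phi_j$, $n_j$, the position of block $j$ in time, and the number of bits moved from each pool in round $j$. The strings are prefix-free, so every decoder can parse the stream from its beginning and recognize its last bit.

All decoders stop at the time $\tau$ when that bit arrives. By Theorem~\ref{thm:block}, they decode without error.

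\subsubsection*{Average blocklength}
Condition on the history before round $j$, and suppose that the round takes place. By \eqref{eq:mean} and \eqref{eq:drop}, the conditional expectation of $\Phi_j-\Phi_{j+1}$ is at least $(b+C)n_j-\cc\log m$. These differences sum to at most $m$. Summing over the rounds gives
\begin{equation}
(b+C)\,\E\Big[\sum_jn_j\Big]\le m+\cc\log^2m.
\end{equation}
Since $\tau\le\sum_jn_j+\lceil\Phi_*/b\rceil$, the upper bound in \eqref{eq:exp} holds for $\epsilon=0$.

For $\epsilon>0$, we proceed as in \cite{PPV,TYDP}. The common randomness makes all decoders stop at time zero with probability $\epsilon$, and otherwise the above code is used. This multiplies the average blocklength by $1-\epsilon$. \hfill\IEEEQED

\section{Asymptotic Analysis: High SNR}\label{sec:snr}
We prove Theorem~\ref{thm:snr}. Write $\gamma(\rho)=\frac d2\log(2\pi e\rho/d)$ and $h_0=h(N_1|T)$. The following lemma, proved in Appendix~\ref{app:dens}, handles noises of infinite variance.

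\begin{lemma}\label{lem:dens}
There are densities $q_\rho$ on $\mathbb R^d$ and numbers $\delta(\rho)>0$, with $\delta(\rho)\to0$ as $\rho\to\infty$, such that
\begin{equation}
-\E\log q_\rho(X+N_k)\le\gamma(\rho)+\delta(\rho)
\end{equation}
for all $k$ and all $X$ with $\E\|X\|^2\le\rho$.
\end{lemma}

\subsubsection*{Converse}
Feedback does not increase the capacity of a memoryless point-to-point channel under an average cost constraint, so $C_{\rm fb}\le C_{\rm co}$. The pooled output $Y$ is equivalent to $(X+N_1,T)$, and $T$ is independent of $X$. Therefore,
\begin{equation}
I(X;Y)=h(X+N_1|T)-h_0. \label{eq:Ico}
\end{equation}
By Lemma~\ref{lem:dens}, $C_{\rm co}(\rho)\le\gamma(\rho)-h_0+\delta(\rho)$.

\subsubsection*{A finite channel}
Fix $\rho_0>0$ and $\eta>0$. Let $X$ be white Gaussian with zero mean and $\E\|X\|^2=\rho_0$. Since $h(X+N_1|T)\ge h(X)$, \eqref{eq:Ico} gives $I(X;Y)\ge\gamma(\rho_0)-h_0$.

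Let $[\cdot]_j$ round each coordinate toward zero to a multiple of $2^{-j}$ and clip it to $[-j,j]$. Put $X'=[X]_j$ and $Y'_k=[(X'+N_k,S_k)]_j$. Then $\E\|X'\|^2<\rho_0$, and $(X',Y')\to(X,Y)$ almost surely as $j\to\infty$. Mutual information is lower semicontinuous under weak convergence \cite{Posner}. We can thus fix $j$ such that
\begin{equation}
I'\triangleq I(X';Y')\ge\gamma(\rho_0)-h_0-\eta. \label{eq:Iprime}
\end{equation}
Let $W'$ be the finite broadcast channel from $X'$ to $Y'$. Fix an additive encoding of $(P_{X'},W')$. Its size $\kappa$ does not depend on $\rho$.

\subsubsection*{A common link}
For $\rho>\rho_0$, we run the frames of Section~\ref{sec:first} over $W'$ and transmit $X_t=X_t'+V_t$. Here $V$ is a codeword that carries the link bits of the frame. The codebook of each frame is part of the common randomness. Its symbols are independent and white Gaussian, with zero mean and power $\rho-\rho_0$.

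For large $n$, the first claim of Theorem~\ref{thm:block} gives $\sum_{t=1}^n\|X'_t\|^2\le n\rho_0$ in every block. The power constraint is therefore met.

Within a frame, the blocks $X'^n$ are independent and identically distributed. They are also independent of the codebook and of the link bits of that frame. Hence decoder $k$ receives $V$ through a channel that is memoryless from block to block, with additive noise $E_t=X'_t+N_{k,t}$. Nonnegativity of relative entropy gives
\begin{align}
\frac1nI(V^n;V^n+E^n)&\ge\gamma(\rho-\rho_0)+\frac1n\sum_{t=1}^n\E\log q_{\rho_0}(E_t)\nonumber\\
&\ge\gamma(\rho-\rho_0)-\gamma(\rho_0)-\delta(\rho_0).
\end{align}
The last step is Lemma~\ref{lem:dens}, applied at a uniformly chosen time. By the random coding theorem, all $K$ decoders can recover link bits sent at rate
\begin{equation}
b=\gamma(\rho-\rho_0)-\gamma(\rho_0)-\delta(\rho_0)-\eta, \label{eq:b}
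\end{equation}
with error probability tending to zero as $N\to\infty$.

After decoding, each decoder subtracts $V_t$ and quantizes, which produces its output of $W'$. The encoder obtains the same outputs from the feedback. The argument of Section~\ref{sec:first} thus applies.

For all large $\rho$, we have $b>0$ and $b\ge K\kappa-I'$. By \eqref{eq:Iprime} and \eqref{eq:b},
\begin{equation}
C_{\rm fb}(\rho)\ge b+I'\ge\gamma(\rho-\rho_0)-h_0-\delta(\rho_0)-2\eta.
\end{equation}
Letting $\rho\to\infty$, and then $\rho_0\to\infty$ and $\eta\to0$, proves \eqref{eq:snr}. \hfill\IEEEQED

\appendices
\section{Proof of Lemma~\ref{lem:exist}}\label{app:exist}
We adapt the truth-table construction of \cite{FKN}. The sum $\Delta$ consists of a pointer and a table. The entry at the pointer is a sample from the posterior of the input, and all other entries are uniform.

Regard $\mathcal X$ as a subset of $\F^s$. Label the output alphabets by binary strings, so that $y=(y_1,\dots,y_K)\in\F^w$. For $z\in\F^w$, let $P_{X|Y}(\cdot|z)$ be the posterior under $P\times W$. Choose it to be any distribution on $\mathcal X$ when $Q(z)=0$. The key consists of the following independent variables:
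\begin{itemize}
\item a shift $\sigma$, uniform on $\F^w$;
\item samples $\xi_z\sim P_{X|Y}(\cdot|z)$, for $z\in\F^w$;
\item masks $\theta_{k,z}$, uniform on $\F^s$, for all $k$ and $z$.
\end{itemize}
On input $y$, let $\Delta=(\pi,(\Gamma_u)_{u\in\F^w})$, where
\begin{align}
\pi&=y+\sigma,\\
\Gamma_{z+\sigma}&=\xi_z+\sum_k\theta_{k,z}\ind{y_k\ne z_k}.
\end{align}
This is a sum of $K$ terms of the required form. The $k$th term contributes $y_k$ to the $k$th segment of $\pi$ and $\theta_{k,z}\ind{y_k\ne z_k}$ to $\Gamma_{z+\sigma}$. The first term also contributes $\sigma$ and the samples $\xi_z$.

Fix $y$ and $\sigma$. Then $\Gamma_\pi=\xi_y$. Every other entry contains a mask that occurs nowhere else, so these entries are independent, uniform, and independent of $\xi_y$. Moreover, $\pi$ is uniform given $y$. Let $\chi(v)$ be the table entry of $v$ at its pointer. We have shown that
\begin{equation}
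\Pi(v|y)=2^{-w-s(2^w-1)}P_{X|Y}(\chi(v)|y).
\end{equation}
Multiplying by $Q(y)$ gives, on the support of $\Delta$,
\begin{equation}
Q(y)\Pi(v|y)=2^{-w-s(2^w-1)}P(\chi(v))W(y|\chi(v)).
\end{equation}
This proves \eqref{eq:markov} and $\chi(\Delta)\sim P$. It also shows that $H(\Delta)=w+s(2^w-1)+H(P)\le w+s2^w$. \hfill\IEEEQED

\section{Proof of the Last Claim in Remark~\ref{rem:bsc}}\label{app:nec}
We allow $b=0$ here. Give $Y_1$ to decoder~2, as in \cite{OL}. The resulting channel is physically degraded, so feedback does not enlarge its capacity region \cite{ElGamal}. Every achievable pair therefore satisfies
\begin{equation}
R_1\le I(V;L,Y_1),\qquad R_2\le I(L,X;L,Y|V) \label{eq:deg}
\end{equation}
for some finite-valued $V$ such that $V-(L,X)-Y$ is a Markov chain. Adding the two bounds gives
\begin{equation}
R_1+R_2\le H(L)+I(X;Y|L)-I(V;Y_2|L,Y_1).
\end{equation}
If $R_1+R_2=b+C$, then $X$ is uniform given $L$, $I(V;Y_2|L,Y_1)=0$, and both bounds in \eqref{eq:deg} hold with equality.

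For $0<p<1/2$, the probability $\Pr[Y_2=1|V,L,Y_1]$ is a strictly increasing function of $\Pr[X=1|V,L]$ for each value of $Y_1$. The vanishing of $I(V;Y_2|L,Y_1)$ thus forces $X$ to be uniform given $(V,L)$. Hence $R_2\ge I(X;Y|V,L)=C$. By symmetry, $R_1\ge C$. \hfill\IEEEQED

\section{Proof of Lemma~\ref{lem:dens}}\label{app:dens}
For an integer $j\ge1$, consider the scaled Student density
\begin{equation}
q(x)=\frac{(d/\rho)^{d/2}}{\zeta_j}\Big(1+\frac{d\|x\|^2}{j\rho}\Big)^{-(j+d)/2}.
\end{equation}
The constant $\zeta_j$ does not depend on $\rho$, and it tends to $(2\pi)^{d/2}$ as $j\to\infty$. We use the inequality
\begin{equation}
\|x+z\|^2\le(1+1/j)\|x\|^2+(1+j)\|z\|^2,
\end{equation}
together with $\log(1+u+u')\le u\log e+\log(1+u')$ for $u,u'\ge0$. They give
\begin{multline}
-\E\log q(X+N_k)\le\frac d2\log\frac\rho d+\log\zeta_j\\
+\frac{(j+d)(j+1)}{j^2}\,\frac d2\log e\\
+\frac{j+d}2\,\E\log\Big(1+\frac{2d\|N_k\|^2}{\rho}\Big).
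\end{multline}
As $j\to\infty$, the sum of the first three terms is $\gamma(\rho)+o(1)$, uniformly in $\rho$. For fixed $j$, the last term tends to zero as $\rho\to\infty$, by dominated convergence. The lemma follows by letting $j$ grow sufficiently slowly with $\rho$. \hfill\IEEEQED

\begin{thebibliography}{99}
\bibitem{PPV} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Feedback in the non-asymptotic regime,'' \emph{IEEE Trans. Inf. Theory}, vol. 57, no. 8, 2011.
\bibitem{Yavas} R. C. Yavas, ``A tight second-order converse bound for variable-length feedback codes,'' arXiv:2609.11368, 2026.
\bibitem{TYDP} K. F. Trillingsgaard, W. Yang, G. Durisi, and P. Popovski, ``Broadcasting a common message with variable-length stop-feedback codes,'' arXiv:1504.05940, 2015.
\bibitem{TYDPsf} ------, ``Common-message broadcast channels with feedback in the nonasymptotic regime: Stop feedback,'' arXiv:1607.03519, 2016.
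\bibitem{TYDPff} ------, ``Common-message broadcast channels with feedback in the nonasymptotic regime: Full feedback,'' arXiv:1706.07731, 2017.
\bibitem{Dueck} G. Dueck, ``Partial feedback for two-way and broadcast channels,'' \emph{Inf. Control}, vol. 46, no. 1, 1980.
\bibitem{OL} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 30, no. 4, 1984.
\bibitem{Kramer} G. Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 1, 2003.
\bibitem{SW} O. Shayevitz and M. Wigger, ``On the capacity of the discrete memoryless broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 3, 2013.
\bibitem{VP} R. Venkataramanan and S. S. Pradhan, ``An achievable rate region for the broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 10, 2013.
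\bibitem{ElGamal} A. El Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 24, no. 3, 1978.
\bibitem{Wang} C.-C. Wang, ``Capacity of 1-to-$K$ broadcast packet erasure channels with channel output feedback,'' arXiv:1010.2436, 2010.
\bibitem{GGT} M. Gatzianas, L. Georgiadis, and L. Tassiulas, ``Multiuser broadcast erasure channel with feedback: Capacity and algorithms,'' arXiv:1009.1254, 2010.
\bibitem{GLSW} M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, ``Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 60, no. 1, 2014.
\bibitem{AMF} E. Ardestanizadeh, P. Minero, and M. Franceschetti, ``LQG control approach to Gaussian broadcast channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 8, 2012.
\bibitem{FKN} U. Feige, J. Kilian, and M. Naor, ``A minimal model for secure computation,'' in \emph{Proc. ACM STOC}, 1994.
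\bibitem{IK} Y. Ishai and E. Kushilevitz, ``Private simultaneous messages protocols with applications,'' in \emph{Proc. ISTCS}, 1997.
\bibitem{HIKR} S. Halevi, Y. Ishai, E. Kushilevitz, and T. Rabin, ``Additive randomized encodings and their applications,'' in \emph{Proc. CRYPTO}, 2023.
\bibitem{KM} J. K\"orner and K. Marton, ``How to encode the modulo-two sum of binary sources,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, 1979.
\bibitem{HJMR} P. Harsha, R. Jain, D. McAllester, and J. Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 1, 2010.
\bibitem{OW} J. M. Ooi and G. W. Wornell, ``Fast iterative coding techniques for feedback channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, no. 7, 1998.
\bibitem{LG} L. Li and A. J. Goldsmith, ``Capacity and optimal resource allocation for fading broadcast channels, Part I: Ergodic capacity,'' \emph{IEEE Trans. Inf. Theory}, vol. 47, no. 3, 2001.
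\bibitem{Elias} P. Elias, ``Universal codeword sets and representations of the integers,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 2, 1975.
\bibitem{Posner} E. C. Posner, ``Random coding strategies for minimum entropy,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 4, 1975.
\end{thebibliography}
\end{document}
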